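\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\PP}{\mathbb P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}
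\title[Automorphism Groups of Real Division Algebras]{The Automorphism Groups of the Finite-Dimensional Real Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite-dimensional real division algebra carries a composition product which is invariant under all its automorphisms, and that the same holds for compact groups of autotopies. In dimension eight, the automorphism group is therefore conjugate to a subgroup of $G_2$ or of $PSU_3$. We characterize the subgroups that occur as full automorphism groups, and list the eighteen that belong to algebras with a non-abelian derivation algebra. The method also yields a short proof of the $(1,2,4,8)$-theorem from rational Chern classes.
\end{abstract}

\maketitle

\section{Introduction}
By the theorem of Bott--Milnor \cite{BM} and Kervaire \cite{Ke}, a finite-dimensional real division algebra has dimension 1, 2, 4 or 8. These are also the dimensions of the composition algebras. In other respects the two classes differ greatly. The division composition algebras are the orthogonal isotopes of $\R$, $\C$, $\HH$ and $\OO$. The eight-dimensional division algebras fill an open subset of $\R^{512}$, and their classification is an unsolved problem (see \cite{Da} for a survey).

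Much of what is known about them has been found by studying their symmetries. Benkart and Osborn \cite{BO1,BO2} determined the possible derivation algebras, and Dokovi\'c and Zhao \cite{DZ} investigated the algebras with a large automorphism group. Large connected groups of autotopies play a similar role in the theory of topological translation planes \cite{CPP}. For composition algebras one has the principle of triality. Those with a non-abelian derivation algebra were constructed by P\'erez-Izquierdo \cite{P} and classified over $\R$ by Alsaody \cite{Al}, and all of them are built around the octonions or the Okubo algebra. These works rest on the presence of a Lie group of positive dimension. Algebras with a discrete structure have been treated in special families, most recently in \cite{WV}, but to our knowledge it has remained open which groups are automorphism groups of real division algebras, and in particular which finite groups can act on one.

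In this paper we answer this question. The main result, Theorem \ref{T: Main}, is an equivariant form of the Bott--Milnor--Kervaire theorem: \emph{a representation of a compact group carries an invariant division algebra structure if and only if it carries an invariant division composition algebra structure.} From it we deduce that \emph{the automorphism group of any eight-dimensional real division algebra is conjugate in $GL_8(\R)$ to a subgroup of $G_2$ or of $PSU_3$}, the automorphism groups of the octonions and of the Okubo algebra. We then show that a closed subgroup $G$ of either group is the full automorphism group of a division algebra exactly when the integral $\int_G(\tr g)^3\,dg$ decreases on passing to any larger closed subgroup. We classify symmetries only, and not the algebras themselves.

The proof starts from the fact that $L_a^{-1}L_b$ has no real eigenvalue when $a$ and $b$ are linearly independent, and so determines a complex structure. This fact was used by Buchanan \cite{Bu} and Gluck--Warner--Yang \cite{GWY} to study the sphere bundle of a division algebra, and the underlying spectral splitting is that of Atiyah and Bott \cite{AB}. Here we let the plane $\langle a,b\rangle$ range over the whole Grassmannian. This produces two complex vector bundles that differ by a line bundle and are trivial as real bundles, and these conditions determine their Chern classes.

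After the preliminaries, Section 2 constructs these bundles and, as a by-product, recovers the $(1,2,4,8)$-theorem without Bott periodicity or cohomology operations. The main theorem is proved in Section 3 and applied to automorphism groups in Section 4. Section 5 contains the realization criterion. In Section 6 we make it explicit for algebras with a non-abelian derivation algebra and for finite simple groups.

\subsection{Preliminaries}
All algebras are real and finite-dimensional, and need not be associative or unital. Let $X$, $Y$ and $Z$ be Euclidean spaces of the same dimension $n>0$, and let $\mu:X\times Y\to Z$ be bilinear. We call $\mu$ \emph{non-singular} if $L_x=\mu(x,\cdot)$ is bijective for each $x\neq0$, and a \emph{composition} if $\|\mu(x,y)\|=\|x\|\|y\|$ for all $x$ and $y$. For $X=Y=Z$ these are the multiplications of the \emph{division algebras} and of the \emph{division composition algebras}, respectively. By Hurwitz' theorem, a unital division composition algebra is isomorphic to $\R$, $\C$, $\HH$ or $\OO$.

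An \emph{autotopy} of $\mu$ is a triple $(g_1,g_2,g_3)$ of invertible linear maps satisfying $g_3\mu(x,y)=\mu(g_1x,g_2y)$. By the principle of triality, the autotopies of $\OO$ that lie in $SO_8^3$ form the group $\Spin_8$, and each of the three projections $\pi_i:\Spin_8\to SO_8$ is a double covering. The centre is
\[C=\{(\varepsilon_1,\varepsilon_2,\varepsilon_1\varepsilon_2)\mid\varepsilon_1,\varepsilon_2=\pm1\},\]
and its three involutions generate the kernels of the $\pi_i$. The group $G_2=\Aut(\OO)$ is embedded diagonally in $\Spin_8$. The \emph{Okubo algebra} is a division composition algebra on the space $\mathfrak{su}_3$, on which $PSU_3$ acts by automorphisms through the adjoint representation \cite{BO2}. We regard $G_2$ and $PSU_3$ as subgroups of $SO_8$.

Real representations of a compact group are isomorphic when their characters agree. Isomorphic orthogonal representations are isometrically isomorphic, by polar decomposition. We use both facts without further mention. A bar always denotes complex conjugation.

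\subsection{Automorphisms}
Let $W=\R^n$, let $\cV$ be the space of bilinear maps $W\times W\to W$, and let $\Omega\subset\cV$ be the open set of non-singular maps. The stabilizer of $\mu\in\Omega$ in $GL(W)$ is $\Aut(\mu)$, and its Lie algebra is the derivation algebra. The following is well known.

\begin{Lma}\label{L: Proper}
The action of $GL(W)$ on $\Omega$ is proper. In particular, the automorphism group of a division algebra is compact.
\end{Lma}

\begin{proof}
Let $m(\mu)>0$ and $M(\mu)$ be the minimum and maximum of $\|\mu(x,x)\|$ on the unit sphere. They depend continuously on $\mu$. If $\phi:(W,\mu)\to(W,\nu)$ is an isomorphism and $\|x\|=1$, then $m(\nu)\|\phi x\|^2\leq\|\phi\mu(x,x)\|\leq\|\phi\|M(\mu)$. Hence $\|\phi\|\leq M(\mu)/m(\nu)$, and likewise $\|\phi^{-1}\|\leq M(\nu)/m(\mu)$.
\end{proof}

\section{The Vector Bundles of a Division Algebra}
\emph{In this section and the next, $G$ is a compact Lie group acting orthogonally, but not necessarily faithfully, on $X$, $Y$ and $Z$, and $\mu:X\times Y\to Z$ is non-singular and $G$-equivariant.}

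\subsection{Construction}
Let $Q(X)\subset\PP(X_\C)$ be the quadric of isotropic lines in the complexification of $X$. It has complex dimension $n-2$, and it may be identified with the Grassmannian of oriented planes in $X$. We write $\xi$ for its tautological line bundle and set $h=c_1(\xi)$. Recall that $Q(X)$ is connected and simply connected if $n\geq3$, and that $H^2(Q(X);\Z)=\Z h$ if $n\geq5$. A smooth quadric of odd dimension $k$ has cohomology ring $\mathbb Q[h]/(h^{k+1})$ over $\mathbb Q$.

\begin{Prp}\label{P: Bundles}
Let $n\geq2$. Then $n=2m$ is even, and there are $G$-invariant complex subbundles $\cY\subset Q(X)\times Y_\C$ and $\cZ\subset Q(X)\times Z_\C$ of rank $m$ with the following properties.
\begin{enumerate}[(i)]
\item For each $\ell\in Q(X)$ we have $\cY_{\overline\ell}=\overline{\cY_\ell}$ and $Y_\C=\cY_\ell\oplus\overline{\cY_\ell}$, and likewise for $\cZ$.
\item The map $\mu$ induces an equivariant isomorphism $\xi\otimes\cY\to\cZ$.
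\item If $\mu$ is a composition and $\ell=\C v$, then $\cY_\ell=\ker L_{\overline v}$.
\end{enumerate}
\end{Prp}

\begin{proof}
Write $\ell=\C v$ with $v=a-ib$ and $a,b\in X$. As $v$ is isotropic, $a$ and $b$ are linearly independent, so $M=L_a^{-1}L_b$ has no real eigenvalue. Let $\cY_\ell$ be the sum of the generalized eigenspaces of $M$ for the eigenvalues in the upper half-plane, and set $\cZ_\ell=L_a\cY_\ell$.

Another choice of $v$ replaces $(a,b)$ by $(\alpha a+\beta b,\gamma a+\delta b)$, with real coefficients and $\alpha\delta-\beta\gamma>0$. Then $M$ is replaced by $(\alpha+\beta M)^{-1}(\gamma+\delta M)$, and $L_a$ by $L_a(\alpha+\beta M)$. This M\"obius transformation preserves the upper half-plane, so $\cY_\ell$ and $\cZ_\ell$ are unchanged. They vary continuously with $\ell$, since the spectral projection is a contour integral of the resolvent. They are $G$-invariant since $L_{gx}=gL_xg^{-1}$.

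The operator $M$ is real, and passing to $\overline\ell$ changes its sign. This gives (i) and $n=2m$. Next, $L_v=L_a(1-iM)$, and $-i$ is not an eigenvalue of $M$ on $\cY_\ell$. Thus $L_v$ maps $\cY_\ell$ bijectively onto $\cZ_\ell$, which is (ii). If $\mu$ is a composition, then $M$ is orthogonal and skew, because $a\perp b$ and $\|a\|=\|b\|$. Hence $M^2=-1$ and $\cY_\ell=\ker(1+iM)=\ker L_{\overline v}$.
\end{proof}

By (i), the bundle $\cY\oplus\overline\cY$ is trivial. Moreover, taking real parts identifies $\cY$, as a real bundle, with $Q(X)\times Y$, so $\cY$ has a nowhere vanishing section. The same holds for $\cZ$, and therefore
\begin{equation}\label{E: Chern}
c(\cY)c(\overline\cY)=c(\cZ)c(\overline\cZ)=1\qquad\text{and}\qquad c_m(\cY)=c_m(\cZ)=0.
\end{equation}
In particular $\ch_2(\cY)=\ch_2(\cZ)=0$. By (ii), $\ch_2(\cZ)=\ch_2(\cY)+hc_1(\cY)+mh^2/2$, so that
\begin{equation}\label{E: c1}
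h\,(2c_1(\cY)+mh)=0\quad\text{in }H^4(Q(X);\mathbb Q).
\end{equation}

\subsection{The Dimension Theorem}
These relations already contain the classical restriction on $n$.

\begin{Thm}[Bott--Milnor, Kervaire]\label{T: 1248}
The dimension $n$ is $1$, $2$, $4$ or $8$.
\end{Thm}

\begin{proof}
Assume that $n=2m$ with $m\geq3$. Restrict the bundles to the quadric of a hyperplane of $X$, whose cohomology ring is $\mathbb Q[h]/(h^{2m-2})$. As $m\leq 2m-3$, there are unique rational numbers $\gamma_j$ with $c_j(\cY)=\gamma_jh^j$ for $0\leq j\leq m$. Set $p(t)=\sum_j\gamma_jt^{m-j}$, and define $q(t)$ in the same way from $\cZ$. From $\cZ\simeq\xi\otimes\cY$ we get $q(t)=p(t+1)$.

By \eqref{E: Chern}, we have $p(0)=q(0)=0$, and the coefficients of $t^{2m-k}$ in $p(t)p(-t)$ and $q(t)q(-t)$ vanish for $1\leq k\leq2m-3$. Hence there are constants $a$ and $b$ with
\[(-1)^mp(t)p(-t)=t^2(t^{2m-2}-a),\qquad(-1)^mq(t)q(-t)=t^2(t^{2m-2}-b).\]
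Since $p(1)=q(0)=0$ and $q(-1)=p(0)=0$, we find $a=b=1$. The first identity now shows that $p$ has $m$ distinct roots. Each root $t\neq0,1$ satisfies $t^{2m-2}=(t-1)^{2m-2}=1$, so it lies on the unit circles about $0$ and about $1$. These circles meet only in $e^{\pm\pi i/3}$. Thus $m\leq4$ and $6$ divides $2m-2$, whence $m=4$.
\end{proof}

\subsection{The Group Action}
We need three lemmas, in which $n\geq4$. Let $I(Y)$ be the manifold of $m$-dimensional totally isotropic subspaces of $Y_\C$, and let $\cU$ be its tautological bundle. This manifold has two connected components, which are interchanged by any reflection of $Y$.

\begin{Lma}\label{L: Polar}
There is a continuous equivariant map $\Phi:Q(X)\to I(Y)$, commuting with conjugation, such that $\cY\simeq\Phi^*\cU$ equivariantly.
\end{Lma}

\begin{proof}
Let $J=J_\ell$ be the complex structure on $Y$ whose $i$-eigenspace is $\cY_\ell$. Write $J=UP$ with $U$ orthogonal and $P$ positive definite. Comparing polar decompositions in $J^{-1}=-J$ gives $U^{-1}=-U$ and $UP^{-1}U^{-1}=P$. Hence $P^{1/2}JP^{-1/2}=U$. So $P^{1/2}$ maps $\cY_\ell$ onto the $i$-eigenspace $\Phi(\ell)$ of $U$, which is totally isotropic. The construction is continuous and equivariant, and $J_{\overline\ell}=-J_\ell$.
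\end{proof}

\begin{Lma}\label{L: Fixed}
Each $g\in G$ has determinant $1$ on $X$ and on $Y$, and fixes a point of $Q(X)$. For any such point $\ell$ we have $\tr(g|Z)=2\operatorname{Re}\tr(g|\cZ_\ell)$.
\end{Lma}

\begin{proof}
As $Q(X)$ is connected, the $J_\ell$ all induce the same orientation of $Y$. This orientation is preserved by $g$, since $gJ_\ell g^{-1}=J_{g\ell}$. The map $(y,x)\mapsto\mu(x,y)$ is also non-singular, so $g$ preserves the orientation of $X$ as well. Thus $g$ acts on $X$ as a direct sum of plane rotations, and fixes an isotropic line. The trace formula follows from Proposition \ref{P: Bundles}(i).
\end{proof}

The first part of the next lemma is a standard fact about lifting group actions. We include a proof.

\begin{Lma}\label{L: Line}
Let $\Lambda$ be a $G$-equivariant complex line bundle on $Q(X)$ with $c_1(\Lambda)=0$. Then $\Lambda$ is equivariantly isomorphic to $Q(X)\times\C$, where $G$ acts on $\C$ by a character $\chi$. Assume in addition that whenever $g\ell=\ell$, the element $g$ acts on $\Lambda_\ell$ and $\Lambda_{\overline\ell}$ by conjugate scalars. Then $\chi$ takes values in $\{\pm1\}$.
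\end{Lma}

\begin{proof}
Choose an invariant Hermitian metric on $\Lambda$ and a section $s$ of norm one. Since $Q(X)$ is simply connected, we can write uniquely $g\cdot s=\chi(g)e^{iu_g}s$, where $|\chi(g)|=1$ and $u_g$ is a continuous real function with mean zero for the invariant measure. Both $\chi(g)$ and $u_g$ are continuous in $g$. By uniqueness, $\chi$ is a character and $u_{gk}=u_g+g\cdot u_k$. The function $u=\int_Gu_k\,dk$ therefore satisfies $u=u_g+g\cdot u$, and so $g\cdot(e^{iu}s)=\chi(g)e^{iu}s$. This proves the first claim.

By Lemma \ref{L: Fixed}, each $g$ fixes some $\ell$, and it acts by $\chi(g)$ on both $\Lambda_\ell$ and $\Lambda_{\overline\ell}$. Under the additional assumption, $\chi(g)$ is thus real.
\end{proof}

\section{From Division Algebras to Composition Algebras}

\begin{Thm}\label{T: Main}
Let $X$, $Y$ and $Z$ be orthogonal representations of a compact Lie group $G$, all of dimension $n$. If there is an equivariant non-singular bilinear map $X\times Y\to Z$, then there is an equivariant composition $X\times Y\to Z$. If moreover $n=8$, there is a homomorphism $\rho:G\to\Spin_8$ such that $X$, $Y$ and $Z$ are isomorphic to $\pi_1\rho$, $\pi_2\rho$ and $\pi_3\rho$, respectively.
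\end{Thm}

It suffices to find an equivariant composition between representations isomorphic to the given ones, and for this we may replace $G$ by a covering group. We treat the dimensions of Theorem \ref{T: 1248} in turn.

\subsection{Dimension at Most Four}
\begin{proof}[Proof for $n\leq2$]
If $n=1$, a multiple of $\mu$ is a composition. If $n=2$, then $Q(X)=\{\ell,\overline\ell\}$. Let $\mu'$ be the complex bilinear map which agrees with $\mu$ on $\ell\times\cY_\ell$ and $\overline\ell\times\cY_{\overline\ell}$, and vanishes on $\ell\times\cY_{\overline\ell}$ and $\overline\ell\times\cY_\ell$. It is real and equivariant. Non-zero vectors $v\in\ell$, $w\in\cY_\ell$ and $\mu(v,w)\in\cZ_\ell$ identify $X$, $Y$ and $Z$ with $\C$, and $\mu'$ with the multiplication of $\C$. The elements of $G$ act on each space by maps $z\mapsto cz$ or $z\mapsto c\overline z$, and $|c|=1$ by compactness.
\end{proof}

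\begin{proof}[Proof for $n=4$]
By Lemma \ref{L: Fixed}, after passing to a covering group we have $X_\C=E_1\otimes E_2$ and $Y_\C=F_1\otimes F_2$, where each factor is given by a homomorphism $G\to SU_2$. Conjugation is the tensor product of the quaternionic structures of the factors, which are antilinear and commute with $G$. We have $Q(X)=\PP(E_1)\times\PP(E_2)$ and $\xi=\eta_1\otimes\eta_2$, where $\eta_i$ is the tautological bundle of $\PP(E_i)$. The classes $h_i=c_1(\eta_i)$ form a basis of $H^2(Q(X);\Z)$, with $h_i^2=0$ and $h_1h_2\neq0$.

With the $F_i$ suitably numbered, $\Phi(\ell)=\varphi(\ell)\otimes F_2$ for a map $\varphi:Q(X)\to\PP(F_1)$. Thus $\cY\simeq\eta\otimes F_2$, where $\eta$ is the pullback of the tautological bundle under $\varphi$. Write $c_1(\eta)=rh_1+sh_2$. This class comes from a projective line, so its square vanishes and $rs=0$. Equation \eqref{E: c1} gives $r+s=-1$. With the $E_i$ suitably numbered, we thus have $c_1(\eta\otimes\eta_1)=0$. As $\Phi$ commutes with conjugation, Lemma \ref{L: Line} yields $\eta\simeq\eta_1^*\otimes\chi$ for a character $\chi:G\to\{\pm1\}$.

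Evaluating at a fixed point of each $g\in G$, we see that $F_1\simeq E_1\otimes\chi$. Set $E_3=F_2\otimes\chi$, which is again given by a homomorphism to $SU_2$. Then $Y_\C\simeq E_1\otimes E_3$. Moreover $\cZ\simeq\xi\otimes\cY\simeq\eta_2\otimes E_3$, so $Z_\C\simeq E_2\otimes E_3$ by Lemma \ref{L: Fixed}. If $q_i$ denotes the homomorphism from $G$ to the unit quaternions that defines $E_i$, then $X$, $Y$ and $Z$ are isomorphic to $\HH$ with the actions
\begin{equation}\label{E: Four}
x\mapsto q_2xq_1^{-1},\qquad y\mapsto q_1yq_3^{-1},\qquad z\mapsto q_2zq_3^{-1}.
\end{equation}
The multiplication of $\HH$ is equivariant for these actions.
\end{proof}

\subsection{Dimension Eight}
Apply Proposition \ref{P: Bundles} to the multiplication of $\OO$ and the group $\Spin_8$, and denote the resulting objects by $\xi'$, $h'$, $\cY'$ and $\cZ'$. We use the geometric form of triality \cite{BS}: the map $\C v\mapsto\ker L_v$ is a bijection from $Q(\OO)$ onto one component of $I(\OO)$. By Proposition \ref{P: Bundles}(iii), the map $\Phi_0:\ell\mapsto\cY'_\ell$ is then a homeomorphism onto this component. It commutes with conjugation, and it is equivariant when $\Spin_8$ acts on the source by $\pi_1$ and on the target by $\pi_2$.

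\begin{proof}[Proof for $n=8$]
Identify $Y$ isometrically with $\OO$ in such a way that the connected set $\Phi(Q(X))$ lies in the image of $\Phi_0$. By Lemma \ref{L: Fixed},
\[\widetilde G=\{(g,t)\in G\times\Spin_8\mid g|_Y=\pi_2(t)\}\]
is a double covering of $G$. The map $F=\Phi_0^{-1}\Phi:Q(X)\to Q(\OO)$ is $\widetilde G$-equivariant and commutes with conjugation. By Lemma \ref{L: Polar}, $\cY\simeq F^*\cY'$ equivariantly.

We first construct $\rho$. Since $H^2(Q(X);\Z)=\Z h$ and $h^2\neq0$, equation \eqref{E: c1} gives $c_1(\cY)=-2h$. Likewise $c_1(\cY')=-2h'$, and hence
\begin{equation}\label{E: Degree}
F^*h'=h.
\end{equation}
Lemma \ref{L: Line} now applies to $\xi^*\otimes F^*\xi'$, and gives $F^*\xi'\simeq\xi\otimes\chi$ for a character $\chi:\widetilde G\to\{\pm1\}$. The non-trivial element $(1,(-1,1,-1))$ of the kernel of $\widetilde G\to G$ acts trivially on $\xi$ and by $-1$ on $\xi'$, so $\chi$ takes the value $-1$ on it. Therefore $\ker\chi$ is the graph of a homomorphism $\rho:G\to\Spin_8$, and $Y$ is the representation $\pi_2\rho$. Let $X'$ and $Z'$ be the representations $\pi_1\rho$ and $\pi_3\rho$. Then $F$ is $G$-equivariant, and we have $G$-equivariant isomorphisms
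\begin{equation}\label{E: Pullbacks}
\xi\simeq F^*\xi'\qquad\text{and}\qquad\cZ\simeq\xi\otimes\cY\simeq F^*(\xi'\otimes\cY')\simeq F^*\cZ'.
\end{equation}
By the second of these and Lemma \ref{L: Fixed}, $Z$ and $Z'$ have the same character.

It remains to compare $X$ and $X'$. Let $g\in G$, and let $\lambda$ be an eigenvalue of $g$ on $X_\C$, of multiplicity $d>0$. Let $Q_\lambda$ be the variety of isotropic lines in the eigenspace, and define $d'\geq0$ and $Q'_\lambda$ in the same way from $X'$. If $\lambda\neq\pm1$, the eigenspace is totally isotropic, and $Q_\lambda$ is a projective space of dimension $d-1$. If $\lambda=\pm1$, then $d$ is even because $\det(g|X)=1$, and $Q_\lambda$ is a non-empty quadric of dimension $d-2$.

Set $k=\dim_\C Q_\lambda$. The class $h^k$ is non-zero on $Q_\lambda$, and $F(Q_\lambda)\subseteq Q'_\lambda$ by the first isomorphism in \eqref{E: Pullbacks}. By \eqref{E: Degree}, the class $(h')^k$ is non-zero on $Q'_\lambda$. So $Q'_\lambda$ is non-empty and has dimension at least $k$, which in both cases means that $d\leq d'$. This holds for every eigenvalue, and $\dim X=\dim X'$, so all multiplicities agree. Thus $X\simeq X'$, and the multiplication of $\OO$ is the required composition.
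\end{proof}

The last step is similar in spirit to Liulevicius' rigidity theorem for linear actions on projective spaces \cite{Li}. Together with Lemma \ref{L: Proper}, the theorem gives the following.

\begin{Cor}\label{C: Algebra}
Let $A$ be a division algebra.
\begin{enumerate}[(i)]
\item The vector space $A$ has a multiplication $*$ such that $(A,*)$ is a division composition algebra and $\Aut(A)\subseteq\Aut(A,*)$.
\item If $\dim A=8$, then every compact group of autotopies of $A$ is conjugate in $GL_8(\R)^3$ to a subgroup of $\Spin_8$.
\end{enumerate}
\end{Cor}

\section{The Two Maximal Automorphism Groups}
For automorphisms, the three representations in Theorem \ref{T: Main} coincide. To exploit this we need the structure of the fixed groups of trialitarian automorphisms, which is essentially classical. We derive what we need from the following facts.
\begin{enumerate}[(a)]
\item The outer automorphism group of $\Spin_8$ is the symmetric group on the three central involutions. There is an outer automorphism $\theta_0$ of order three with $\Fix(\theta_0)=G_2$. The two other eigenspaces of $\theta_0$ in $\mathfrak{so}_8(\C)$ are seven-dimensional irreducible $G_2$-modules.
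\item If $T$ is a maximal torus of $G_2$, then each automorphism in the outer class of $\theta_0$ is conjugate under $\Spin_8$ to $\Int(t)\theta_0$ for some $t\in T$ (see \cite{dS}).
\item The fixed group of an automorphism of a simply connected compact Lie group is connected \cite[Th\'eor\`eme 3.4]{Bo}.
\end{enumerate}

\begin{Lma}\label{L: Theta}
Let $\theta$ be an automorphism of $\Spin_8$ which permutes the central involutions cyclically. Then $\Fix(\theta)$ lies in a closed subgroup $K$ on which $\pi_1$, $\pi_2$ and $\pi_3$ are equivalent, and such that $\pi_1(K)$ is conjugate to $G_2$ or to $PSU_3$.
\end{Lma}

\begin{proof}
Inverting and conjugating $\theta$ if necessary, we may assume that $\theta=\Int(t)\theta_0$ with $t\in T$. The weights of $T$ on $\OO_\C$ are $1$, taken twice, and $\lambda_1^{\pm1},\lambda_2^{\pm1},\lambda_3^{\pm1}$. Here $(\lambda_1,\lambda_2,\lambda_3)$ identifies $T$ with the group of triples of unit complex numbers with product $1$. By (a), the weight spaces of $T$ in $\mathfrak{so}_8(\C)$ are as follows. In that of the trivial weight, $\theta_0$ fixes precisely the complexified Lie algebra of $T$. Those of the long roots $\lambda_i/\lambda_j$ are lines fixed by $\theta_0$. Those of the short roots $\lambda_i^{\pm1}$ have dimension three, and each cube root of unity is an eigenvalue of $\theta_0$ on them. Consequently $T$ is a maximal torus of the connected group $\Fix(\theta)$. Its roots are the long roots $\alpha$ with $\alpha(t)=1$ and the short roots $\lambda$ with $\lambda(t)^3=1$.

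Suppose that $t^3\neq1$. Then $\lambda_i(t)^3=1$ for at most one index $i$. Let $\zeta=\lambda_i(t)$ if there is such an index, and $\zeta=1$ otherwise. Define $t'\in T$ by $\lambda_j(t')=\zeta$ for all $j$. Then $\Int(t')\theta_0$ fixes all long root spaces, and it agrees with $\theta$ on every other weight space in which $\theta$ fixes a non-zero vector. By (c), its fixed group contains $\Fix(\theta)$.

We may therefore assume that $t^3=1$, and we set $K=\Fix(\theta)$. The cube roots of unity $\lambda_i(t)$ have product $1$, so they are all equal or all distinct. In the first case $K$ has type $G_2$. In the second it has type $A_2$, with roots $\lambda_i^{\pm1}$. Each $\pi_j|_K$ has the weights of $\OO_\C$ listed above. Thus in the first case each is the sum of the trivial and the seven-dimensional representation, and in the second each is the adjoint representation.
\end{proof}

\begin{Thm}\label{T: Aut}
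Let $A$ be an eight-dimensional real division algebra. Then $\Aut(A)$ is conjugate in $GL_8(\R)$ to a subgroup of $G_2$ or of $PSU_3$. If $\Aut(A)$ fixes a non-zero element, for instance if $A$ is unital, then it is conjugate to a subgroup of $G_2$.
\end{Thm}

\begin{proof}
Set $G=\Aut(A)$. Theorem \ref{T: Main} provides $\rho:G\to\Spin_8$ such that each $\pi_i\rho$ is isomorphic to $A$. For $i=1,2$, choose $f_i\in O_8$ with $f_i^{-1}\pi_i(\rho(g))f_i=\pi_3(\rho(g))$ for all $g$. Both $f_i^{-1}\pi_if_i$ and $\pi_3$ are universal coverings of $SO_8$, so there is an automorphism $\alpha_i$ of $\Spin_8$ with $\pi_3\alpha_i=f_i^{-1}\pi_if_i$. It fixes each $\rho(g)$ modulo the centre $C$, and it maps $\ker\pi_i$ onto $\ker\pi_3$. The group generated by $\alpha_1$ and $\alpha_2$ is thus transitive on the central involutions, and some element $\theta$ of it permutes them cyclically.

We have $\theta(\rho(g))=\rho(g)c(g)$ for a homomorphism $c:G\to C$. Since $z\mapsto\theta(z)z$ is an automorphism of $C$, there is a homomorphism $\varepsilon=(\varepsilon_1,\varepsilon_2,\varepsilon_1\varepsilon_2):G\to C$ with $\theta(\varepsilon(g))\varepsilon(g)=c(g)$. Then $\rho'=\rho\varepsilon$ takes values in $\Fix(\theta)$. By Lemma \ref{L: Theta}, the three representations $\pi_i\rho'$ have a common character $\psi$, and $\pi_1\rho'(G)$ lies in a conjugate of $G_2$ or $PSU_3$. The character of $A$ equals each of $\varepsilon_1\psi$, $\varepsilon_2\psi$ and $\varepsilon_1\varepsilon_2\psi$. Equality of the first two gives $\varepsilon_1\varepsilon_2\psi=\psi$. Hence $A$ is isomorphic to $\pi_1\rho'$, which proves the first statement.

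Suppose that $G$ fixes a vector $e$ of norm one, and let $L$ and $R$ be left and right multiplication by $e$ in the algebra $(A,*)$ of Corollary \ref{C: Algebra}. Then $(x,y)\mapsto R^{-1}(x)*L^{-1}(y)$ is a $G$-invariant composition with unity $e*e$. It therefore defines an algebra isomorphic to $\OO$.
\end{proof}

\begin{Rk}\label{R: Four}
If $\dim A=4$, then $\Aut(A)$ is conjugate to a subgroup of $\Aut(\HH)\simeq SO_3$. Indeed, the product of the three characters in \eqref{E: Four} is the square of a real function. When they coincide they are therefore non-negative, and so have positive integral. Thus there is a non-zero fixed vector, and the last paragraph of the proof applies.
\end{Rk}

\section{The Groups That Occur}
From now on $W=\R^8$, the group $K$ is $G_2$ or $PSU_3$, and $\mu_K\in\Omega$ is the multiplication of the octonions or of the Okubo algebra, respectively. We have $\Aut(\mu_K)=K$. For $PSU_3$ this known fact also follows from Theorem \ref{T: Aut}. For a compact subgroup $G$ of $GL(W)$, with normalized Haar measure, we set
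\[d(G)=\int_G(\tr g)^3\,dg=\dim\cV^G.\]

\begin{Def}
A closed subgroup $G$ of $K$ is \emph{saturated in $K$} if $d(H)<d(G)$ for each closed subgroup $H$ with $G\subsetneq H\subseteq K$.
\end{Def}

Equivalently, $G$ consists of all elements of $K$ that fix $\cV^G$ pointwise. Hence, if $G$ is contained in a saturated subgroup, it suffices to test the groups $H$ inside that subgroup.

\begin{Thm}\label{T: Real}
A closed subgroup $G$ of $K$ equals $\Aut(\nu)$ for some $\nu\in\Omega$ if and only if it is saturated in $K$. In that case $\nu$ can be chosen arbitrarily close to $\mu_K$. Consequently, the automorphism groups of the eight-dimensional real division algebras are, up to conjugacy, precisely the saturated subgroups of $G_2$ and of $PSU_3$.
\end{Thm}

We use the slice theorem \cite{Pa}, which by Lemma \ref{L: Proper} applies in the following form. Let $\nu\in\Omega$ and $H=\Aut(\nu)$, and let $N$ be an $H$-invariant complement in $\cV$ to the tangent space $\mathfrak{gl}(W)\nu$ of the orbit. Then $\Aut(\nu+s)$ is the stabilizer of $s$ in $H$, for all sufficiently small $s\in N$.

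\begin{proof}
If $G=\Aut(\nu)$ and $H\supsetneq G$, then $\nu\in\cV^G\setminus\cV^H$. So $G$ is saturated.

Conversely, let $G$ be saturated, and let $U\subseteq\Omega$ be an open neighbourhood of $\mu_K$. Consider the set of all $\nu\in U$ with $G\subseteq\Aut(\nu)\subseteq K$. It contains $\mu_K$. The closed subgroups of $K$ satisfy the descending chain condition, so we can choose $\nu$ in this set with $H=\Aut(\nu)$ minimal. Let $N$ be as above. For small $s\in N^G$, the map $\nu+s$ lies in the same set and has $\Aut(\nu+s)\subseteq H$. By minimality, $H$ fixes $s$. Thus $N^G=N^H$.

The $K$-module $W\otimes W$ contains $W\oplus W$. For $G_2$ this is clear from $W=\R\oplus1^\bot$. For $PSU_3$ it holds because $\mathfrak{su}_3$ has both an alternating and a symmetric non-zero invariant product. Hence $\cV\simeq W^{\otimes3}$ contains two copies of $W\otimes W$. On the other hand, the $H$-module $\mathfrak{gl}(W)\nu$ is a quotient of $W\otimes W$. Comparing multiplicities in $\cV=N\oplus\mathfrak{gl}(W)\nu$, we see that $N$ contains a copy of $\mathfrak{gl}(W)\nu$. So the $H$-module $\cV$ embeds in $N\oplus N$, and $\cV^G=\cV^H$. As $G$ is saturated, $G=H$.

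The last statement follows by Theorem \ref{T: Aut}.
\end{proof}

\begin{Rk}
Each saturated subgroup is thus a point stabilizer of the $K$-module $\cV$, so these groups form finitely many conjugacy classes. We do not enumerate all those with abelian identity component.
\end{Rk}

\section{Explicit Classifications}
\subsection{Algebras with a Non-Abelian Derivation Algebra}
We recall the non-trivial connected semisimple subgroups of $K$, up to conjugacy, together with their normalizers (see \cite{Dy} and \cite[\S13.1]{Ca}). In $G_2$ they are the following.
\begin{enumerate}[(i)]
\item The group $G_2$ itself.
\item The stabilizer $SU_3$ of an imaginary unit, with normalizer $SU_3\rtimes\Z_2$.
\item The stabilizer $SO_4$ of $\HH$, and its two normal subgroups $S_1,S_2\simeq SU_2$, of which $S_1$ fixes $\HH$ pointwise. All three have normalizer $SO_4$.
\item The group $SO_3\subset SU_3$, with normalizer $SO_3\times\mathfrak S_3\subset SU_3\rtimes\Z_2$.
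\item The principal $SO_3$, which is irreducible on $1^\bot$ and is its own normalizer.
\end{enumerate}
In $PSU_3$ they are $PSU_3$ itself, a self-normalizing $SO_3$, which we denote by $SO_3'$, and an $SU_2$ whose normalizer fixes a non-zero vector of $\mathfrak{su}_3$.

Let $r_i:SO_4\to SO_4/S_i\simeq SO_3$ be the quotient maps. We write $D_k$ for the dihedral group of order $2k$, and $\mathfrak A_k$ and $\mathfrak S_k$ for the alternating and symmetric groups.

\begin{Thm}\label{T: List}
Up to conjugacy in $GL_8(\R)$, exactly eighteen groups occur as $\Aut(A)$ for an eight-dimensional real division algebra $A$ with $\Der(A)$ non-abelian. They are listed below, with the dimensions of the irreducible summands of $A$ as a $\Der(A)$-module.
\[\begin{array}{l|l}
\Aut(A)&\text{summands}\\ \hline
G_2&1,7\\
PSU_3&8\\
SU_3,\quad SU_3\rtimes\Z_2&1,1,6\\
SO_4,\quad r_2^{-1}(SO_2),\quad S_2&1,3,4\\
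r_1^{-1}(SO_2),\quad r_1^{-1}(O_2)&1,1,2,4\\
r_1^{-1}(\Gamma)\ \text{ for }\ \Gamma=1,\Z_2,\Z_3,D_2,D_3,\mathfrak A_4&1,1,1,1,4\\
SO_3'&3,5\\
SO_3,\quad SO_3\times\Z_2&1,1,3,3
\end{array}\]
\end{Thm}

\begin{proof}
Let $G\subseteq K$ be closed with non-abelian identity component, and let $S$ be the commutator subgroup of that component. Then $G$ lies between $S$ and its normalizer. By Theorem \ref{T: Real} we must decide which such $G$ are saturated. Let $V_l$ denote the irreducible $SO_3$-module of dimension $2l+1$.

Let $K=PSU_3$. By Theorem \ref{T: Aut} we may disregard the groups that fix a non-zero vector. This leaves $PSU_3$, with $d=2$, and $SO_3'$, which acts as $V_1\oplus V_2$ and has $d=8$. Both are saturated.

Let now $K=G_2$, so that $d(K)=5$. The principal $SO_3$ acts as $V_0\oplus V_3$ and also has $d=5$, so it is not saturated. The group $SU_3$ acts as $\R^2\oplus\C^3$ and has $d=22$. The elements of $SU_3\rtimes\Z_2$ outside $SU_3$ have trace zero, so $d(SU_3\rtimes\Z_2)=11$. Both of these groups are therefore saturated.

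Consider next case (iii). As $SO_4$-modules, $\OO=\HH\oplus\HH^\bot$, where $\HH=V_0\oplus V_1$ via $r_1$, and $\HH^\bot\otimes\HH^\bot$ is the tensor product of $\HH$ with the module $V_0\oplus V_1$ taken via $r_2$. The central involution lies in both $S_i$, and it acts as $1$ on $\HH$ and as $-1$ on $\HH^\bot$. Hence
\[\cV^{S_i}\simeq\left(\HH^{\otimes3}\oplus3\,(\HH\otimes\HH^\bot\otimes\HH^\bot)\right)^{S_i}.\]
By the Clebsch--Gordan formula, as modules over $SO_4/S_i$,
\[\cV^{S_1}\simeq11V_0\oplus18V_1\oplus8V_2\oplus V_3\qquad\text{and}\qquad\cV^{S_2}\simeq11V_0\oplus6V_1.\]
In particular $d(SO_4)=11$, so $SO_4$ is saturated, and we need only compare its subgroups with each other. For the closed subgroups $\Gamma$ of $SO_3$, the triple $(\dim V_1^\Gamma,\dim V_2^\Gamma,\dim V_3^\Gamma)$ is as follows, where $k\geq4$.
\[\begin{array}{lc|lc|lc}
1&(3,5,7)&\Z_k,\ SO_2&(1,1,1)&D_k,\ O_2&(0,1,0)\\
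\Z_2&(1,3,3)&D_2&(0,2,1)&\mathfrak A_4&(0,0,1)\\
\Z_3&(1,1,3)&D_3&(0,1,1)&\mathfrak S_4,\ \mathfrak A_5,\ SO_3&(0,0,0)
\end{array}\]
The group $r_1^{-1}(\Gamma)$ is saturated precisely when $\Gamma$ is maximal among the groups with the same triple. The group $r_2^{-1}(\Gamma)$ is saturated precisely when $\Gamma$ is maximal among those with the same first entry, that is, when $\Gamma$ is $1$, $SO_2$ or $SO_3$. This gives the fourth, fifth and sixth rows of the theorem.

In case (iv), $SO_3$ acts as $2V_0\oplus2V_1$, so $d(SO_3)=40$. If $\omega\in\mathfrak S_3$ has order three and $g\in SO_3$, then $\tr(g\omega)=2-\tr(g|V_1)$, and the cube of this function has integral $13$. As before, the elements outside $SU_3$ have trace zero. For $\Gamma=1,\Z_2,\Z_3,\mathfrak S_3$ we thus obtain $d(SO_3\times\Gamma)=40,20,22,11$. The last two groups are not saturated, since they are proper subgroups of $SU_3$ and $SU_3\rtimes\Z_2$ with the same value of $d$. Any closed subgroup of $G_2$ that contains $SO_3$ and is not of the form $SO_3\times\Gamma$ is conjugate to $SO_4$, $SU_3$, $SU_3\rtimes\Z_2$ or $G_2$. It then has $d\in\{5,11,22\}$, so the first two groups are saturated.

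Finally, any two of the listed groups differ either in the action of $S$ or in the isomorphism type of $G/S$. They are therefore not conjugate.
\end{proof}

The eight decompositions in the table are the ones that occur for composition algebras in \cite{P} and \cite{Al}.

\subsection{Finite Simple Groups}
The non-abelian finite simple subgroups of $G_2$ are $\mathfrak A_5$, $PSL_2(7)$, $PSL_2(8)$, $PSL_2(13)$ and $PSU_3(3)$, by \cite{CW}. Those of $PSU_3$ are $\mathfrak A_5$, $\mathfrak A_6$ and $PSL_2(7)$, and these are its only non-solvable finite subgroups that fix no point of the projective plane \cite{Bl}.

\begin{Cor}
A non-abelian finite simple group acts faithfully on a real division algebra if and only if it is one of $\mathfrak A_5$, $\mathfrak A_6$, $PSL_2(7)$, $PSL_2(8)$, $PSL_2(13)$ and $PSU_3(3)$. It is the full automorphism group of one if and only if it is $\mathfrak A_5$ or $PSL_2(7)$.
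\end{Cor}

\begin{proof}
Such a group has no faithful real representation of dimension at most two, and in dimension four only $\mathfrak A_5$ can act, by Remark \ref{R: Four}. The first statement thus follows from Theorem \ref{T: Aut}. For the second we apply Theorem \ref{T: Real}, with character values from \cite{Atlas}.

The subgroups $PSL_2(8)$, $PSL_2(13)$ and $PSU_3(3)$ of $G_2$ are absolutely irreducible on $1^\bot$. The cubes of the characters of this module sum to $504$, $1092$ and $6048$, which are the orders of the groups. Hence $d=1+3+1=d(G_2)$, and none of them is saturated.

For the subgroups of $PSU_3$ we find
\begin{align*}
d(\mathfrak A_6)&=(512-80+288)/360=2,\\
d(PSL_2(7))&=(512-56+48)/168=3,\\
d(\mathfrak A_5)&=(512-20+48)/60=9.
\end{align*}
As $d(PSU_3)=2$, the group $\mathfrak A_6$ is not saturated, while the maximal closed subgroup $PSL_2(7)$ is. The closed subgroups that properly contain $\mathfrak A_5$ are of type $\mathfrak A_6$, $SO_3'$ or $PSU_3$, and have $d\leq8$. So $\mathfrak A_5$ is saturated as well.
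\end{proof}

\end{document}
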